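\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathptmx}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Pres}{\mathfrak{P}}

\begin{document}
\title[Dimension spectrum for transient dynamics]{An elementary proof of the dimension spectrum for transient dynamics on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"oger, Jaerisch and Kesseb\"ohmer proved that, for a skew-periodic
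$\Z$-extension of an expanding interval map, the Hausdorff dimensions of
the $\alpha$-escaping set and of the uniformly $\alpha$-escaping set both
equal the $\alpha$-Poincar\'e exponent. We give a short proof which treats
all $\alpha\in\R$ at once and also yields the formula for this exponent in
terms of the classical pressure. The lower bound comes from the
connectedness of the real line and the rule of always stepping towards the
origin. It needs no invariant measure, no limit or recurrence theorem and
no differentiability of the pressure. We deduce the drift criterion for a
dimension gap and the dimensions of the recurrent and transient sets.
\end{abstract}
\maketitle

\section{Introduction}

On a non-compact phase space, the orbits which keep returning may form a
set of smaller Hausdorff dimension than the set of all orbits. Such a
\emph{dimension gap} is familiar from Kleinian groups. There, by Bishop and
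Jones \cite{BJ}, the Poincar\'e exponent of a non-elementary group is the
dimension of both its radial and its uniformly radial limit set. Whether
this exponent drops on passing to a normal subgroup is, for large classes
of groups, decided by the amenability of the quotient
\cite{Brooks,Stadlbauer}.

Gr\"oger, Jaerisch and Kesseb\"ohmer \cite{GJK} found a one-dimensional
counterpart in which the gap is caused by drift. Their main theorem,
Theorem~\ref{thm:main} below, is a formula of Bishop--Jones type for the
orbits escaping at a prescribed rate $\alpha$. Its proof in \cite{GJK} has
several stages. Analyticity of the pressure provides a Gibbs measure with
drift $\alpha$. Atkinson's recurrence theorem \cite{Atkinson} then
identifies a fibre-induced pressure, whose zero is the Poincar\'e exponent,
with a minimum of classical pressures. A second application of Atkinson's
theorem produces a finite set of correcting words, which are inserted into
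a Cantor set construction. The extreme escape rates are treated separately.

Several other works are close to this one. Fan and Schmeling \cite{FS}
studied the size of sets of points whose Birkhoff averages converge at a
prescribed speed, and Liu \cite{Liu} showed for transitive subshifts of
finite type that level sets and uniform level sets have the same dimension.
For the pressure of group extensions see \cite{Jaerisch,DS}. In
\cite{GJK2} the case $\alpha=0$ is treated for countably many branches by
means of a variational formula for the Gurevich pressure, the exhaustion
principle and Bowen's formula. The recent study \cite{JK} of reflected
walks uses the theorem of \cite{GJK} as an input.

Our aim is to replace all the stages described above by one observation.
Weight each word of a fixed large length by $\e^{qx}$ times its geometric
weight, where $x$ is its displacement relative to the rate $\alpha$, and
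choose $q$ so that the words with $x\geq0$ and the words with $x\leq0$
\emph{both} have total weight at least one. Roughly speaking, we centre the
median rather than the mean. Now concatenate words, always drawing from the
family which points towards the origin. The total displacement stays
bounded. This is the property that we want the orbits to have, and it also
shows that the product of the artificial factors $\e^{qx}$ is bounded, so
that the geometric weights alone control the resulting measure.

The ingredients have classical sources. Exponential tilting is the device
of Cram\'er's theorem \cite{Cramer}; see \cite{CP} for a proof of that
theorem which avoids the law of large numbers. Choosing the sign of the
next term against the current sum is the idea of Riemann's rearrangement
theorem. Distributing mass on a tree of long words is the method of
\cite{BJ} and \cite{GJK}, and the upper bounds are the usual covering
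arguments, as in \cite{GJK}. What we have not seen elsewhere is their
combination in Lemma~\ref{lem:balance} and Proposition~\ref{prop:steer}.

We work in the setting of \cite{GJK}. Let $I\coloneqq\{1,\dots,m\}$ with
$m\geq2$, and let $F$ be an expanding map with full branches on disjoint
intervals $I_i\subset[0,1]$, $i\in I$. Its inverse branches extend to
$C^{1+\epsilon}$ diffeomorphisms $h_i:[0,1]\to\overline{I_i}$ with
$0<|h_i'|<1$. Write $I^\star$ for the set of finite words, including the
empty word $\varnothing$, and put
$h_\omega\coloneqq h_{\omega_1}\circ\dots\circ h_{\omega_n}$ and
$J_\omega\coloneqq h_\omega([0,1])$ for $\omega\in I^n$. Let $\sigma$ be the
shift on $\Sigma\coloneqq I^\N$. The coding map $\pi:\Sigma\to[0,1]$ sends
$\xi$ to the unique point of $\bigcap_nJ_{\xi|_n}$, where $\xi|_n$ is the
prefix of length $n$. Let $\mathcal D$ be the countable set of endpoints of
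the intervals $J_\omega$ and let
$\Rep\coloneqq(\pi(\Sigma)\setminus\mathcal D)+\Z$. Given
$\Psi:[0,1]\to\Z$ constant on each $I_i$, the \emph{skew-periodic interval
map} $F_\Psi:\Rep\to\Rep$ is
\[
F_\Psi(x+k)\coloneqq F(x)+k+\Psi(x),\qquad
x\in\pi(\Sigma)\setminus\mathcal D,\ k\in\Z.
\]

\begin{example}[Random walk model]\label{exa:walk}
The basic example of \cite{GJK} has two affine branches with slopes $1/c_1$
and $1/c_2$, where $c_1,c_2>0$ and $c_1+c_2\leq1$, and steps $-1$ and $+1$,
respectively. The integer part of an orbit is then a nearest-neighbour path
in $\Z$. In Section~\ref{sec:examples} we carry out our construction
explicitly for this model.
\end{example}

\subsection{Main results}

For $f:\Sigma\to\R$ put $S_nf\coloneqq\sum_{k=0}^{n-1}f\circ\sigma^k$ and
$S_\omega f\coloneqq\sup_{[\omega]}S_{|\omega|}f$, where $[\omega]$ is the
cylinder and $|\omega|$ the length of $\omega\in I^\star$. The
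\emph{geometric potential}
$\varphi(\xi)\coloneqq\log|h_{\xi_1}'(\pi(\sigma\xi))|$ is negative and
H\"older continuous. Let $\psi(\xi)$ be the value of $\Psi$ on $I_{\xi_1}$
and let $\psi_\alpha\coloneqq\psi-\alpha$. For an arbitrary fixed $K>0$ the
\emph{$\alpha$-Poincar\'e exponent} is
\[
\delta_\alpha\coloneqq\inf\Big\{s\geq0:
\sum_{\omega\in I^\star,\ |S_\omega\psi_\alpha|\leq K}
\e^{sS_\omega\varphi}<\infty\Big\}.
\]
With $\Pres$ denoting the classical pressure, define $s_\alpha(q)\in\R$ by
\[
\Pres\big(s_\alpha(q)\varphi+q\psi_\alpha\big)=0,\qquad q\in\R.
\]
The number $\delta\coloneqq s_\alpha(0)>0$ does not depend on $\alpha$ and
equals $\dim_H(\Rep)$ by Bowen's formula \cite[Chapter~5]{Falconer}. We
write $\mu_{\delta\varphi}$ for the invariant Gibbs measure of
$\delta\varphi$ and call $\mu_{\delta\varphi}(\psi)$ the \emph{drift}. The
empty set has dimension zero.

The following four theorems are Theorems~1.2--1.5 of \cite{GJK}. The last
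one is the main theorem, and we derive the others from it.

\subsubsection{Recurrent and transient sets}

The \emph{recurrent} and \emph{uniformly recurrent sets} are
\[
\mathbf R\coloneqq\Big\{x\in\Rep:\liminf_{n\to\infty}|F_\Psi^n(x)|<\infty\Big\},
\qquad
\mathbf R_u\coloneqq\Big\{x\in\Rep:\sup_{n}|F_\Psi^n(x)|<\infty\Big\}.
\]

\begin{thm}\label{thm:recurrent}
We have $\dim_H(\mathbf R)=\dim_H(\mathbf R_u)=\delta_0$.
\end{thm}

Thus a dimension gap means that $\delta_0<\delta$. For $r\in\R$ the
\emph{transient sets} are
\begin{gather*}
\mathbf T_1^\pm\coloneqq\{x\in\Rep:F_\Psi^n(x)\to\pm\infty\},\qquad
\mathbf T_2^\pm\coloneqq\Big\{x\in\Rep:\inf_n\big(\pm F_\Psi^n(x)\big)>-\infty\Big\},\\
\mathbf T_3^\pm(r)\coloneqq\{x\in\Rep:\pm F_\Psi^n(x)>r\text{ for all }n\geq0\}.
\end{gather*}

\begin{thm}\label{thm:transient}
Let $\mathbf T^\pm$ be any of $\mathbf T_1^\pm$, $\mathbf T_2^\pm$,
$\mathbf T_3^\pm(r)$, excluding $\mathbf T_1^-$ if $\min\psi=0$ and
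$\mathbf T_1^+$ if $\max\psi=0$.
\begin{itemize}
\item If $\mu_{\delta\varphi}(\psi)\geq0$, then
$\dim_H(\mathbf T^-)=\delta_0$ and $\dim_H(\mathbf T^+)=\delta$.
\item If $\mu_{\delta\varphi}(\psi)\leq0$, then
$\dim_H(\mathbf T^+)=\delta_0$ and $\dim_H(\mathbf T^-)=\delta$.
\end{itemize}
\end{thm}

The excluded sets are empty. The exclusion is not stated in the arXiv
version of \cite{GJK}, but it is necessary, see
Example~\ref{exa:degenerate}.

\subsubsection{Escaping sets}

The \emph{$\alpha$-escaping} and \emph{uniformly $\alpha$-escaping sets} are
\begin{align*}
\mathbf E(\alpha)&\coloneqq\Big\{x\in\Rep:\liminf_{n\to\infty}|F_\Psi^n(x)-n\alpha|<\infty\Big\},\\
\mathbf E_u(\alpha)&\coloneqq\Big\{x\in\Rep:\sup_n|F_\Psi^n(x)-n\alpha|<\infty\Big\}.
\end{align*}

\begin{thm}\label{thm:gap}
The equality $\delta_\alpha=\delta$ holds precisely for
$\alpha=\mu_{\delta\varphi}(\psi)$. Hence there is a dimension gap if and
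only if the drift is non-zero.
\end{thm}

\begin{thm}[Multifractal decomposition]\label{thm:main}
For every $\alpha\in\R$ and every choice of $K>0$,
\[
\dim_H(\mathbf E(\alpha))=\dim_H(\mathbf E_u(\alpha))=\delta_\alpha
=\max\Big\{0,\inf_{q\in\R}s_\alpha(q)\Big\}.
\]
\end{thm}

Apart from basic properties of Hausdorff dimension, the proof of
Theorem~\ref{thm:main} takes only bounded distortion and Fekete's lemma for
granted. The Gibbs measure and the ergodic theorem first appear in the
proof of Theorem~\ref{thm:gap}. The fibre-induced pressure is not needed,
although its formula for steps depending on one symbol comes out as a
by-product (Corollary~\ref{cor:pressure}). We do not revisit the
supplementary results of \cite{GJK} on H\"older continuous steps, recurrent
potentials, regularity of the spectrum and Schottky groups.

\section{Preliminaries and basic definitions}

Let $f:\Sigma\to\R$ be H\"older continuous. There is $D_f\geq0$ such that
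$S_{|\omega|}f$ oscillates by at most $D_f$ on $[\omega]$, for every
$\omega\in I^\star$. Hence
\begin{equation}\label{eq:additive}
S_\omega f+S_\nu f-D_f\leq S_{\omega\nu}f\leq S_\omega f+S_\nu f,
\qquad\omega,\nu\in I^\star.
\end{equation}
The sums $Z_n(f)\coloneqq\sum_{\omega\in I^n}\e^{S_\omega f}$ are therefore
submultiplicative, and by Fekete's lemma the \emph{classical pressure}
satisfies
\begin{equation}\label{eq:fekete}
\Pres(f)\coloneqq\lim_{n\to\infty}\frac1n\log Z_n(f)
=\inf_{n\geq1}\frac1n\log Z_n(f).
\end{equation}
With $\lambda\coloneqq-\max\varphi>0$, the definition shows that
$s\mapsto\Pres(s\varphi+f)$ is Lipschitz and that
\begin{equation}\label{eq:slope}
\Pres(s\varphi+f)\geq\Pres(t\varphi+f)+\lambda(t-s),\qquad s\leq t.
\end{equation}
In particular $s_\alpha(q)$ is well defined. We call $\chi:\Sigma\to\R$ a
\emph{step function} if, like $\psi_\alpha$, it depends only on the first
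symbol. Then $S_{\omega\nu}\chi=S_\omega\chi+S_\nu\chi$ and
$S_\omega(f+q\chi)=S_\omega f+qS_\omega\chi$ for all $q\in\R$. We put
\[
\mathcal C(\chi,K)\coloneqq\{\omega\in I^\star:|S_\omega\chi|\leq K\}.
\]

If $\pi(\xi)\notin\mathcal D$ and $k\in\Z$, then induction gives
\begin{equation}\label{eq:orbit}
F_\Psi^n(\pi(\xi)+k)=\pi(\sigma^n\xi)+k+S_n\psi(\xi).
\end{equation}
Since $\mathcal D$ is countable and Hausdorff dimension is countably
stable, it follows that
\begin{equation}\label{eq:symbolic}
\begin{split}
\dim_H(\mathbf E(\alpha))&=\dim_H\pi\{\xi:\textstyle\liminf_n|S_n\psi_\alpha(\xi)|<\infty\},\\
\dim_H(\mathbf E_u(\alpha))&=\dim_H\pi\{\xi:\textstyle\sup_n|S_n\psi_\alpha(\xi)|<\infty\}.
\end{split}
\end{equation}

By bounded distortion \cite[Chapter~4]{Falconer} there is $A\geq1$ with
\begin{equation}\label{eq:length}
A^{-1}\e^{S_\omega\varphi}\leq|J_\omega|\leq A\e^{S_\omega\varphi},
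\qquad\omega\in I^\star.
\end{equation}
We use this through the two standard dimension estimates. For
$W\subset I^\star$ let $L(W)$ be the set of sequences with infinitely many
prefixes in $W$.

\begin{lem}\label{lem:dimension}
Let $s>0$.
\begin{enumerate}
\item[(i)] If $\sum_{\omega\in W}\e^{sS_\omega\varphi}<\infty$, then
$\dim_H\pi(L(W))\leq s$.
\item[(ii)] If $\rho$ is a Borel probability measure on $\Sigma$ with
$\rho[\omega]\leq C\e^{sS_\omega\varphi}$ for all $\omega\in I^\star$, then
$\dim_H\pi(X)\geq s$ whenever $\rho(X)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For each $N$ the intervals $J_\omega$ with $\omega\in W$ and
$|\omega|\geq N$ cover $\pi(L(W))$. By \eqref{eq:length} the sum of the
$s$-th powers of their lengths tends to zero as $N\to\infty$.

(ii) Let $U$ be an interval with $0<|U|<1$, and cut each $\xi\in\Sigma$ at
its first prefix $\omega$ with $|J_\omega|\leq|U|$. The intervals
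$J_\omega$ so obtained have disjoint interiors. By \eqref{eq:additive} and
\eqref{eq:length} their lengths are at least $\kappa|U|$, with $\kappa>0$
independent of $U$. At most $3/\kappa$ of them meet $U$, so
$\rho(\pi^{-1}U)\leq3\kappa^{-1}CA^s|U|^s$. Summing over a cover shows that
$\pi(X)$ has positive $s$-dimensional Hausdorff measure.
\end{proof}

\section{Classical pressure and bounded orbits}

The following lemma chooses the tilt.

\begin{lem}\label{lem:balance}
Let finitely many numbers $w_\nu>0$ and $x_\nu\in\R$ satisfy
$\sum_\nu w_\nu\e^{qx_\nu}\geq2$ for all $q\in\R$. Then there is $q\in\R$
for which both
\[
W^+(q)\coloneqq\sum_{x_\nu\geq0}w_\nu\e^{qx_\nu}\geq1
\quad\text{and}\quad
W^-(q)\coloneqq\sum_{x_\nu\leq0}w_\nu\e^{qx_\nu}\geq1.
\]
\end{lem}

\begin{proof}
The closed sets $\{W^+\geq1\}$ and $\{W^-\geq1\}$ cover $\R$, because
$W^++W^-\geq2$. Neither is empty, because the terms omitted from $W^\pm(q)$
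tend to zero as $q\to\pm\infty$. Since $\R$ is connected, they intersect.
\end{proof}

\begin{prop}\label{prop:steer}
Let $f$ be H\"older continuous, let $\chi$ be a step function and suppose
that $p\coloneqq\inf_{q\in\R}\Pres(f+q\chi)>0$. Then there are a Borel
probability measure $\rho$ on $\Sigma$ and constants $B,C$ such that
\[
\sup_k|S_k\chi|\leq2B\quad\rho\text{-a.e.}
\qquad\text{and}\qquad
\rho[\omega]\leq C\e^{S_\omega f}\quad\text{for all }\omega\in I^\star.
\]
\end{prop}

\begin{proof}
Fix $n$ with $np\geq D_f+\log2$ and put $B\coloneqq n\|\chi\|_\infty$. For
$\nu\in I^n$ let $w_\nu\coloneqq\e^{S_\nu f-D_f}$ and
$x_\nu\coloneqq S_\nu\chi$. By \eqref{eq:fekete}, for every $q\in\R$,
\[
\sum_{\nu\in I^n}w_\nu\e^{qx_\nu}=\e^{-D_f}Z_n(f+q\chi)\geq\e^{np-D_f}\geq2.
\]
Take $q$ from Lemma~\ref{lem:balance}. Dividing the terms of $W^\pm(q)$ by
their sum, we obtain probability vectors $\rho^\pm$ on $I^n$ which are
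supported on $\{\nu:\pm S_\nu\chi\geq0\}$ and satisfy
\begin{equation}\label{eq:block}
\rho^\pm(\nu)\leq\e^{S_\nu f-D_f+qS_\nu\chi}.
\end{equation}
Define $\rho$ block by block: $\rho[\varnothing]\coloneqq1$ and, for
$|\omega|$ a multiple of $n$ and $\nu\in I^n$,
\[
\rho[\omega\nu]\coloneqq
\begin{cases}
\rho[\omega]\,\rho^+(\nu)&\text{if }S_\omega\chi\leq0,\\
\rho[\omega]\,\rho^-(\nu)&\text{if }S_\omega\chi>0.
\end{cases}
\]
If $|\omega|$ is a multiple of $n$ and $\rho[\omega]>0$, then
\[
|S_\omega\chi|\leq B\qquad\text{and}\qquad
\rho[\omega]\leq\e^{S_\omega f+qS_\omega\chi}.
\]
Both bounds follow by induction on the number of blocks. The first persists
because the sum of a number in $[-B,0]$ and a number in $[0,B]$ lies in
$[-B,B]$. The second persists by \eqref{eq:block} and the left inequality
in \eqref{eq:additive}.

Any word whose cylinder has positive measure can be written as $\omega\tau$
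with such an $\omega$ and $|\tau|<n$. Then $|S_{\omega\tau}\chi|\leq2B$ and,
by \eqref{eq:additive} again,
\[
\rho[\omega\tau]\leq\rho[\omega]\leq\e^{|q|B}\e^{S_\omega f}
\leq\e^{|q|B+n\|f\|_\infty+D_f}\,\e^{S_{\omega\tau}f}.\qedhere
\]
\end{proof}

The next observation is the reason why the size of $K$ does not matter.

\begin{lem}\label{lem:window}
Let $\chi$ be a step function and $K>0$. If
$\liminf_n|S_n\chi(\xi)|<\infty$, then
$\sigma^j\xi\in L(\mathcal C(\chi,K))$ for some $j$.
\end{lem}

\begin{proof}
Some interval of length $K$ contains $S_n\chi(\xi)$ for infinitely many
$n$. If $j$ is the first of these times, then all later ones satisfy
$|S_{n-j}\chi(\sigma^j\xi)|=|S_n\chi(\xi)-S_j\chi(\xi)|\leq K$.
\end{proof}

\section{Multifractal decomposition and dimension gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta\coloneqq\max\{0,\inf_qs_\alpha(q)\}$ and
$\mathcal C\coloneqq\mathcal C(\psi_\alpha,K)$. Since
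$\mathbf E_u(\alpha)\subset\mathbf E(\alpha)$, three inequalities suffice.

\emph{Step 1: $\Delta\leq\dim_H(\mathbf E_u(\alpha))$.} We may assume that
$\Delta>0$. Let $0<s<\Delta$. For every $q$ we have
$s_\alpha(q)\geq\Delta$, so \eqref{eq:slope} gives
\begin{equation}\label{eq:positive}
\Pres(s\varphi+q\psi_\alpha)\geq\lambda(\Delta-s)>0.
\end{equation}
Thus Proposition~\ref{prop:steer} applies to $f=s\varphi$ and
$\chi=\psi_\alpha$. By Lemma~\ref{lem:dimension}(ii) and
\eqref{eq:symbolic}, we get $\dim_H(\mathbf E_u(\alpha))\geq s$.

\emph{Step 2: $\dim_H(\mathbf E(\alpha))\leq\delta_\alpha$.} By
Lemma~\ref{lem:dimension}(i), the set $\pi(L(\mathcal C))$ has dimension at
most $\delta_\alpha$, and so do its Lipschitz images
$h_\omega(\pi(L(\mathcal C)))$, $\omega\in I^\star$. By
Lemma~\ref{lem:window}, these countably many sets cover
$\pi\{\xi:\liminf_n|S_n\psi_\alpha(\xi)|<\infty\}$. Now use
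\eqref{eq:symbolic}.

\emph{Step 3: $\delta_\alpha\leq\Delta$.} If $s>\Delta$, then
$s>s_\alpha(q)$ for some $q$. Hence $\Pres(s\varphi+q\psi_\alpha)<0$ and
\[
\sum_{\omega\in\mathcal C}\e^{sS_\omega\varphi}
\leq\e^{|q|K}\sum_{n\geq0}Z_n(s\varphi+q\psi_\alpha)<\infty.\qedhere
\]
\end{proof}

We turn to the consequences of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
This is Theorem~\ref{thm:main} for $\alpha=0$.
\end{proof}

Of the Gibbs measure $\mu\coloneqq\mu_{\delta\varphi}$ we use only the
following classical facts \cite[Chapter~1]{Bowen}. It is an ergodic
$\sigma$-invariant probability measure and, as $\Pres(\delta\varphi)=0$,
there is $c\geq1$ with
$c^{-1}\mu[\omega]\leq\e^{\delta S_\omega\varphi}\leq c\mu[\omega]$ for all
$\omega\in I^\star$. Consequently, for all $n$, $q$ and $\alpha$,
\begin{equation}\label{eq:gibbs}
c^{-1}\int\e^{qS_n\psi_\alpha}\,d\mu\leq Z_n(\delta\varphi+q\psi_\alpha)
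\leq c\int\e^{qS_n\psi_\alpha}\,d\mu.
\end{equation}
Jensen's inequality then gives
\begin{equation}\label{eq:jensen}
\Pres(\delta\varphi+q\psi_\alpha)\geq q\,\mu(\psi_\alpha).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $s_\alpha(0)=\delta>0$, Theorem~\ref{thm:main} shows that
$\delta_\alpha=\delta$ if and only if
$\Pres(\delta\varphi+q\psi_\alpha)\geq0$ for all $q$. By \eqref{eq:jensen}
this holds if $\mu(\psi_\alpha)=0$. Conversely, suppose that it holds. For
$t\in\R$ apply \eqref{eq:fekete} and \eqref{eq:gibbs} with $q=t/n$. The
ergodic theorem and bounded convergence yield
\[
1\leq c\int\e^{tS_n\psi_\alpha/n}\,d\mu\longrightarrow
c\,\e^{t\mu(\psi_\alpha)}\qquad(n\to\infty).
\]
As $t$ is arbitrary, $\mu(\psi_\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transient}]
Since $F_\Psi$ commutes with integer translations, we have
$\mathbf T_2^\pm=\mathbf T_3^\pm(r)+\Z$, and it is enough to treat
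$\mathbf T_1^\pm\subset\mathbf T_2^\pm$. By \eqref{eq:orbit}, replacing
$\Psi$ by $-\Psi$ interchanges the signs, so we may assume that
$\mu(\psi)\geq0$. All the sets have dimension at most $\delta$, and
$\dim_H(\mathbf T_2^\pm)\geq\delta_0$ because
$\mathbf R_u\subset\mathbf T_2^\pm$.

We claim that also $\dim_H(\mathbf T_1^\pm)\geq\delta_0$ if $\psi$ takes
both signs. Let $0<s<\delta_0$ and $H(q)\coloneqq\Pres(s\varphi+q\psi)$. By
\eqref{eq:positive}, $H$ is bounded below by a positive constant. Words
consisting of one repeated letter show that
$H(q)\geq|q|-s\|\varphi\|_\infty$. Hence there is $\eta>0$ with
$H(q)\geq\eta|q|$ for all $q$. Then
$\Pres(s\varphi+q\psi_{\pm\eta})=H(q)\mp\eta q\geq0$ for all $q$, so
$\mathbf E_u(\pm\eta)\subset\mathbf T_1^\pm$ has dimension at least $s$ by
Theorem~\ref{thm:main}. This proves the claim.

Consider $\mathbf T^+$. If $\mu(\psi)>0$, then $\mathbf T_1^+$ contains
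$\mathbf E_u(\mu(\psi))$, which has dimension $\delta$ by
Theorems~\ref{thm:gap} and~\ref{thm:main}. If $\mu(\psi)=0$, then
$\delta_0=\delta$ and the lower bounds above apply: as $\mu$ has full
support, either $\psi$ takes both signs, or $\psi\equiv0$ and
$\mathbf T_1^+$ is excluded.

Consider $\mathbf T^-$. If $\min\psi<0$, then $\psi$ takes both signs, and
if $\min\psi>0$, then $\mathbf R=\varnothing$ and $\delta_0=0$. So the lower
bound $\delta_0$ holds in all cases not excluded. For the upper bound we
may assume that $\delta_0<\delta$. Take $s\in(\delta_0,\delta)$ and $q$
with $\Pres(s\varphi+q\psi)<0$. By \eqref{eq:slope} and \eqref{eq:jensen}
we have $q\mu(\psi)<0$, so $q<0$. Therefore, for each $N\in\N$,
\[
\sum_{\omega:\,S_\omega\psi\leq N}\e^{sS_\omega\varphi}
\leq\e^{|q|N}\sum_{n\geq0}Z_n(s\varphi+q\psi)<\infty.
\]
By Lemma~\ref{lem:dimension}(i), the set
$\pi\{\xi:\sup_nS_n\psi(\xi)\leq N\}$ has dimension at most $s$. The integer
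translates of these sets cover $\mathbf T_2^-$, whence
$\dim_H(\mathbf T_2^-)\leq s$.
\end{proof}

\begin{rem}
The construction is quantitative. In Step~1 we have $s\leq\delta\leq1$, so
we may take $D_{s\varphi}=D_\varphi$. By \eqref{eq:positive}, the block
length $n$ is then admissible once
$n\lambda(\delta_\alpha-s)\geq D_\varphi+\log2$. Hence, for all
$\alpha\in\R$ and $n\geq1$,
\[
\dim_H\pi\Big\{\xi:\sup_k|S_k\psi_\alpha(\xi)|\leq2n\|\psi_\alpha\|_\infty\Big\}
\geq\delta_\alpha-\frac{D_\varphi+\log2}{\lambda n}.
\]
\end{rem}

\section{Examples and an application to the fibre-induced pressure}
\label{sec:examples}

\begin{example}
In Example~\ref{exa:walk} we have
$\Pres(s\varphi+q\psi)=\log(c_1^s\e^{-q}+c_2^s\e^{q})$. The minimum over $q$
is attained when both summands equal $(c_1c_2)^{s/2}$, and we recover the
value
\[
\delta_0=\frac{\log4}{\log(1/c_1)+\log(1/c_2)}
\]
from \cite{GJK}. For this $q$, and with $D_{s\varphi}=0$, each word of
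length $n$ has tilted weight $(c_1c_2)^{ns/2}$. Each of the families
$\{\nu\in I^n:\pm S_\nu\psi\geq0\}$ has at least $2^{n-1}$ members, so
$W^\pm(q)\geq1$ as soon as $s\leq(1-1/n)\delta_0$. The measure $\rho$ simply
chooses each block uniformly from the family pointing towards the origin.
\end{example}

\begin{example}\label{exa:degenerate}
Take three affine branches of slope $3$ with steps $0,0,1$. The drift is
$1/3$ and $s_0(q)=\log(2+\e^q)/\log3$. So $\delta_0=\log2/\log3$, and the
infimum in Theorem~\ref{thm:main} is not attained. No tilt gives mean
displacement zero here, but Lemma~\ref{lem:balance} still applies. Since no
step is negative, $\mathbf T_1^-$ is empty, which explains the exclusion in
Theorem~\ref{thm:transient}.
\end{example}

Finally, Proposition~\ref{prop:steer} gives the formula of
\cite[Theorem~3.1]{GJK} for the fibre-induced pressure with respect to a
step function.

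\begin{cor}\label{cor:pressure}
For every H\"older continuous $f$, every step function $\chi$ and every
$K>0$,
\[
\limsup_{n\to\infty}\frac1n\log
\sum_{\omega\in\mathcal C(\chi,K)\cap I^n}\e^{S_\omega f}
=\inf_{q\in\R}\Pres(f+q\chi).
\]
\end{cor}

\begin{proof}
The sum is at most $\e^{|q|K}Z_n(f+q\chi)$ for every $q$, so the left side
does not exceed the right. Suppose that it is smaller. After adding a
constant to $f$, the left side is negative and the right side is positive.
With $\mathcal C\coloneqq\mathcal C(\chi,K)$, the measure $\rho$ of
Proposition~\ref{prop:steer} then satisfies
\[
\sum_{\nu\in\mathcal C}\rho(\sigma^{-j}[\nu])
\leq CZ_j(f)\sum_{\nu\in\mathcal C}\e^{S_\nu f}<\infty
\]
for every $j$. By the Borel--Cantelli lemma, all the sets
$\sigma^{-j}L(\mathcal C)$ are $\rho$-null. But their union has full
measure by Lemma~\ref{lem:window}, a contradiction.
\end{proof}

\end{document}
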